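# A short proof of the sharp $p$-Laplacian eigenvalue bound under integral Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seto proved that the sharp bound $\lambda_{1,p}\ge(p-1)(\pi_p/D)^p$ holds up to an arbitrarily small loss on closed manifolds with small integral Ricci curvature, when $p\ge2$. We give a short proof, which covers every $1<p<\infty$ and gives a loss linear in the curvature. The new step is a two-point maximum principle for the *product* $-u(x)u(y)$ of two values of an eigenfunction. It replaces the Bochner formula, the gradient comparison and the matching of one-dimensional models.

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$ and diameter $D$. Norms $\|\cdot\|_q$ are taken with respect to the probability measure $\mu=\mathrm{vol}_g/\mathrm{vol}_g(M)$, and $\Delta=\operatorname{div}\nabla$. Let $\rho(x)\ge0$ be the negative part of the smallest eigenvalue of $\mathrm{Ric}$ at $x$. Put
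$$
\kappa_q=D^2\|\rho\|_q,\qquad \pi_p=\frac{2\pi}{p\sin(\pi/p)}=2\int_0^\infty\frac{ds}{1+s^p}.
$$
The first nonzero eigenvalue of the $p$-Laplacian is
$$
\lambda_{1,p}=\inf\left\{\frac{\int|\nabla u|^p\,d\mu}{\int|u|^p\,d\mu}\ :\ 0\neq u\in W^{1,p}(M),\ \int|u|^{p-2}u\,d\mu=0\right\}.
$$

**Theorem 1.** *Let $n\ge2$ and $n/2<q<\infty$. There are $\varepsilon_0,C>0$, depending only on $n$ and $q$, such that $\kappa_q\le\varepsilon_0$ implies*
$$
\lambda_{1,p}\ \ge\ e^{-Cp\,\kappa_q}\,(p-1)\Big(\frac{\pi_p}{D}\Big)^p\qquad\text{for every }1<p<\infty .
$$

In particular, for $\delta\in(0,1)$,
$$
\kappa_q\le\min\Big\{\varepsilon_0,\frac{\delta}{Cp}\Big\}\quad\Longrightarrow\quad\lambda_{1,p}\ge(1-\delta)(p-1)\Big(\frac{\pi_p}{D}\Big)^p. \tag{1}
$$

### Previous results

For $\mathrm{Ric}\ge0$, the sharp bound is due to Zhong and Yang [20] when $p=2$, and to Valtorta [18] for all $p$. Naber and Valtorta [9] treated negative lower bounds on $\mathrm{Ric}$. Li and Wang [7, 8] treated lower bounds on the Bakry–Émery tensor.

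Under integral curvature, the case $p=2$ is due to Ramos Olivé, Seto, Wei and Zhang [12]; see also [11]. The best previous result for the $p$-Laplacian is Seto's [14, Theorem 1.1]. It is (1) for $p\ge2$, with an unspecified threshold $\varepsilon(n,p,q,\delta)$.

Seto derives a differential inequality for a gradient defect from the $p$-Bochner formula, and turns it into a gradient comparison by Stampacchia iteration. He bounds the asymmetry of the eigenfunction by Moser iteration and matches its range with a radial model of large auxiliary dimension. He then estimates the length of that model, perturbs it to a strict profile, and concludes by contradiction along a sequence of manifolds.

### What is new

The proof below uses none of those steps. It has two parts.

1. A new direct proof of the estimate under a pointwise Bakry–Émery bound (§2). As a special case, it proves Valtorta's inequality on closed manifolds in about a page.
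2. A reduction to that case by a conformal change, obtained from one linear Poisson equation (§3).

Compared with [14], Theorem 1 also adds the range $1<p<2$ and the linear rate.

Part 1 builds on the two-point method of Andrews and Clutterbuck [2], Andrews and Ni [3], and Ni [10]. That method studies the difference $u(y)-u(x)$, and Li and Wang [7] used it for $1<p\le2$. Its difficulty for $p>2$ is noted in [1, §8] and [8, §1], and in that range [7, 8] use gradient comparison and model matching. The product $-u(x)u(y)$ works for every $p$. To my knowledge this is new.

The conformal change in Part 2 is the time change studied by Sturm [15] and applied to Kato bounds by Carron, Mondello and Tewodrose [5]. Absorbing $\rho$ into an auxiliary function goes back to Zhang and Zhu [19] and to [12]. One could also approach (1) by combining [13], [5] and [7]. That route needs heat kernel bounds, Schrödinger semigroups, and the gradient comparison and model matching of [7]. We use none of these results.

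### The two quoted facts

Besides textbook material, we use two facts. Both are also inputs to [14], and neither involves a sharp constant.

**(E) Existence and regularity of eigenfunctions.** For $W\in C^\infty(M)$ and $m=e^{-W}\mathrm{vol}_g$, set
$$
\lambda_p(g,m)=\inf_{\substack{u\in W^{1,p}(M)\\ u\text{ nonconstant}}}\ \frac{\int|\nabla u|^p\,dm}{\min_{c\in\mathbb R}\int|u-c|^p\,dm}. \tag{2}
$$
By convexity, the minimum is attained at $c=0$ exactly when $\int|u|^{p-2}u\,dm=0$. So (2) is the usual first nonzero eigenvalue, and $\lambda_p(g,\mathrm{vol}_g)=\lambda_{1,p}$. For $\lambda=\lambda_p(g,m)$ there is a sign-changing weak solution $u\in C^1(M)$ of
$$
Lu:=e^{W}\operatorname{div}\big(e^{-W}|\nabla u|^{p-2}\nabla u\big)=-\lambda|u|^{p-2}u,
$$
and $u$ is smooth where $u\ne0$ and $\nabla u\ne0$. See [17], or the summary in [8, §§1, 3].

**(G) Gallot's isoperimetric inequality** [6, Theorem 3]. For $\nu>n$ there are $\varepsilon_1,c_1>0$, depending only on $n$ and $\nu$, with the following property. If $D=1$ and $\|\rho\|_{\nu/2}\le\varepsilon_1$, then every smoothly bounded open set $\Omega$ with $\mu(\Omega)\le\frac12$ satisfies
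$$
\sigma(\partial\Omega)\ge c_1\,\mu(\Omega)^{1-1/\nu}.
$$
Here $\sigma$ is hypersurface area divided by $\mathrm{vol}_g(M)$.

## 2. The product maximum principle

In this section $1<p<\infty$, $\lambda=\lambda_p(g,e^{-W}\mathrm{vol}_g)$, and we assume
$$
\mathrm{Ric}+\nabla^2W\ge-Kg\qquad\text{for a constant }K\ge0 .
$$

**Lemma 2.** *Let $a$ be any smooth positive function on an open interval containing $[0,D/2]$. Then at some $t\in(0,D/2]$,*
$$
\lambda\ \ge\ -(a^{p-1})'-Kt\,a^{p-1}-(p-1)a^p. \tag{3}
$$

*Proof.* Let $u$ be as in (E), and let $\phi$ be a primitive of $a$. Since $u$ changes sign, the continuous function
$$
-u(x)\,u(y)\,e^{-2\phi(d(x,y)/2)}
$$
has a positive maximum on $M\times M$. Fix a maximum point $(x,y)$. There $u(x)u(y)<0$, so $x\ne y$, and $h=\log|u|$ is $C^1$ near both points.

Put $t=d(x,y)/2\in(0,D/2]$. From now on $a$ and $a'$ are evaluated at $t$. Let $\gamma:[-t,t]\to M$ be a unit-speed minimizing geodesic from $x$ to $y$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $e_n=\gamma'$.

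Let $\gamma_s$ be any smooth variation of $\gamma$, and let $\ell(s)$ be its length. This length is at least the distance between the endpoints, and $\phi$ is increasing. Therefore
$$
Q(s)=h(\gamma_s(-t))+h(\gamma_s(t))-2\phi\big(\ell(s)/2\big)
$$
has a local maximum at $s=0$. We never differentiate the distance function, so the cut locus plays no role.

*First variation.* The endpoint velocities are arbitrary, so $Q'(0)=0$ and the first variation of length give
$$
\nabla h(x)=-a\,e_n,\qquad\nabla h(y)=a\,e_n. \tag{4}
$$
These vectors are nonzero, so $h$ is smooth near $x$ and $y$ by (E). Taking the weighted divergence of
$$
|\nabla h|^{p-2}\nabla h=\frac{|\nabla u|^{p-2}\nabla u}{|u|^{p-2}u}
$$
gives $Lh=-\lambda-(p-1)|\nabla h|^p$ near these points. Write $h_{ii}=\nabla^2h(e_i,e_i)$. By (4), this equation reads, at both $x$ and $y$,
$$
a^{p-2}\Big[(p-1)h_{nn}+\sum_{i<n}h_{ii}-\langle\nabla W,\nabla h\rangle\Big]=-\lambda-(p-1)a^p. \tag{5}
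$$

*Second variation.* First extend $\gamma$ by length $s$ at both ends, so that $\ell(s)=2(t+s)$. Then $Q''(0)\le0$ gives
$$
h_{nn}(x)+h_{nn}(y)\le2a'. \tag{6}
$$
Next, for $i<n$, take $\gamma_s(r)=\exp_{\gamma(r)}(s\,e_i(r))$. The endpoints move along geodesics, $\ell'(0)=0$, and $\ell''(0)=-\int_{-t}^t\sec(e_i,e_n)\,dr$. Summing $Q''(0)\le0$ over $i<n$ gives
$$
\sum_{i<n}\big(h_{ii}(x)+h_{ii}(y)\big)\le-a\int_{-t}^t\mathrm{Ric}(\gamma',\gamma')\,dr. \tag{7}
$$
Finally, (4) and the fundamental theorem of calculus for $(W\circ\gamma)'$ give
$$
\langle\nabla W,\nabla h\rangle(x)+\langle\nabla W,\nabla h\rangle(y)=a\int_{-t}^t\nabla^2W(\gamma',\gamma')\,dr. \tag{8}
$$

Add (5) at $x$ and at $y$, and insert (6)–(8):
$$
\begin{aligned}
-2\lambda-2(p-1)a^p&\le2(p-1)a^{p-2}a'-a^{p-1}\int_{-t}^t(\mathrm{Ric}+\nabla^2W)(\gamma',\gamma')\,dr\\
&\le2(a^{p-1})'+2Kt\,a^{p-1}.
\end{aligned}
$$
This is (3). ∎

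The values $u(x)$ and $u(y)$ do not appear in (5). This is why neither the asymmetry between $\max u$ and $-\min u$ nor the sign of $p-2$ matters.

**Proposition 3.** *Under the assumptions of this section,*
$$
\lambda\ge e^{-KD^2/8}\,(p-1)\Big(\frac{\pi_p}{D}\Big)^p .
$$

*Proof.* Let $T:(0,\pi_p/2)\to(0,\infty)$ be the $p$-tangent, that is, the inverse of $z\mapsto\int_0^z(1+s^p)^{-1}ds$. It is smooth and $T'=1+T^p$.

Fix $0<\omega<\pi_p/D$ and choose $\eta>0$ with $\omega D/2+\eta<\pi_p/2$. Then $b(t)=\omega/T(\omega t+\eta)$ is smooth and positive near $[0,D/2]$, and
$$
-(b^{p-1})'=(p-1)\,\omega^p\,T^{-p}(1+T^p)=(p-1)(b^p+\omega^p).
$$
Put $E(t)=e^{-Kt^2/2}\le1$ and define $a>0$ by $a^{p-1}=E\,b^{p-1}$. Then
$$
(a^{p-1})'+Kt\,a^{p-1}=E\,(b^{p-1})',\qquad a^p\le E\,b^p .
$$
By Lemma 2, at some $t\in(0,D/2]$,
$$
\lambda\ge(p-1)E\,(b^p+\omega^p)-(p-1)E\,b^p=(p-1)E\,\omega^p\ge(p-1)e^{-KD^2/8}\omega^p .
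$$
Let $\omega\uparrow\pi_p/D$. ∎

## 3. From integral to pointwise curvature

Theorem 1 is scale invariant, so assume $D=1$. Put $\nu=q+n/2\in(n,2q)$, and let $\varepsilon_1,c_1$ be as in (G). Set
$$
\theta=\frac2\nu-\frac1q>0,\qquad A=\frac{2}{\theta c_1^2},\qquad\varepsilon_0=\min\Big\{\varepsilon_1,\frac1{8nA}\Big\}.
$$
These constants depend only on $n$ and $q$. Assume $\kappa_q\le\varepsilon_0$. Since $\|\rho\|_{\nu/2}\le\|\rho\|_q=\kappa_q$, (G) applies.

We first need a linear estimate. Its proof is the classical level-set argument of Maz'ya and Talenti; see [16].

**Lemma 4.** *Every $v\in C^\infty(M)$ satisfies $\max v-\min v\le A\|\Delta v\|_q$.*

*Proof.* Subtract a median, so that $\{v>0\}$ and $\{v<0\}$ both have measure at most $\frac12$. Put $F(t)=\mu\{v>t\}$. By Sard's theorem, almost every $t\in(0,\max v)$ is a regular value. For almost every such $t$, the coarea formula gives the first inequality below, and the divergence theorem with Hölder's inequality gives the second:
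$$
\int_{\{v=t\}}\frac{d\sigma}{|\nabla v|}\le-F'(t),\qquad
\int_{\{v=t\}}|\nabla v|\,d\sigma=-\int_{\{v>t\}}\Delta v\,d\mu\le\|\Delta v\|_q\,F(t)^{1-1/q}.
$$
By (G) and Cauchy–Schwarz,
$$
c_1^2F^{2-2/\nu}\le\sigma(\{v=t\})^2\le\|\Delta v\|_q\,F^{1-1/q}\,(-F').
$$
Hence $\theta c_1^2\le\|\Delta v\|_q\,(-F^\theta)'$ almost everywhere on $(0,\max v)$. The function $F^\theta$ is nonincreasing with values in $[0,1]$, so the integral of $(-F^\theta)'$ is at most $1$. Thus $\max v\le\frac A2\|\Delta v\|_q$. Apply the same argument to $-v$ and add. ∎

*Proof of Theorem 1.* Fix any $k$ with $\kappa_q<k\le1/(4nA)$.

*The conformal factor.* Since $\rho$ is continuous, there is a smooth $V\ge\rho$ with $\|V\|_q\le k$. Its mean $\bar V=\int V\,d\mu$ lies in $[0,k]$. Let $J$ be the smooth solution of
$$
\Delta J=2n(\bar V-V),\qquad\min J=1,
$$
which exists because the right side has mean zero. Since $\|\Delta J\|_q\le4nk$, Lemma 4 gives $1\le J\le1+4nAk\le2$. Hence $f=\frac1n\log J$ satisfies
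$$
0\le f\le4Ak,\qquad e^{2f}\le2,\qquad
\Delta f+n|\nabla f|^2=\frac{\Delta J}{nJ}=\frac{2\bar V}{J}-\frac{2V}{J}\le2k-\rho. \tag{9}
$$

*The new curvature.* Define
$$
\tilde g=e^{2f}g,\qquad W=(n-2)f,\qquad\tilde m=e^{-W}\mathrm{vol}_{\tilde g}=e^{2f}\mathrm{vol}_g .
$$
The standard formulas for the Ricci tensor and the connection of a conformal metric [4, Theorem 1.159] give
$$
\begin{aligned}
\mathrm{Ric}_{\tilde g}&=\mathrm{Ric}-(n-2)\big(\nabla^2f-df\otimes df\big)-\big(\Delta f+(n-2)|\nabla f|^2\big)g,\\
\tilde\nabla^2f&=\nabla^2f-2\,df\otimes df+|\nabla f|^2g,
\end{aligned}
$$
where the right sides are computed in $g$. In the Bakry–Émery tensor the Hessians cancel. Using (9) and $g\le\tilde g$, we get
$$
\begin{aligned}
\mathrm{Ric}_{\tilde g}+\tilde\nabla^2W&=\mathrm{Ric}-(\Delta f)\,g-(n-2)\,df\otimes df\\
&\ge-\big(\rho+\Delta f+n|\nabla f|^2\big)g\ \ge\ -2k\,g\ \ge\ -2k\,\tilde g .
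\end{aligned}
$$
By (9), the diameter $\tilde D$ of $\tilde g$ satisfies $\tilde D\le e^{4Ak}$ and $\tilde D^2\le2$. Proposition 3 with $K=2k$ therefore gives
$$
\lambda_p(\tilde g,\tilde m)\ge e^{-k/2-4Apk}\,(p-1)\pi_p^p. \tag{10}
$$

*Return to $g$.* We have $\tilde m\ge\mathrm{vol}_g$. Since $2-p<1$, we also have, for every $u\in W^{1,p}(M)$,
$$
|du|_{\tilde g}^p\,d\tilde m=e^{(2-p)f}|du|_g^p\,d\mathrm{vol}_g\le e^{4Ak}|du|_g^p\,d\mathrm{vol}_g .
$$
Comparing numerators and denominators in (2) gives $\lambda_p(\tilde g,\tilde m)\le e^{4Ak}\lambda_{1,p}$. With (10), this yields
$$
\lambda_{1,p}\ge e^{-(1/2+4A+4Ap)k}(p-1)\pi_p^p\ge e^{-(8A+1)pk}(p-1)\pi_p^p .
$$
Letting $k\downarrow\kappa_q$ proves the theorem with $C=8A+1$. ∎

## References

1. B. Andrews, *Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations*, Surveys in Differential Geometry 19, International Press, 2015.
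2. B. Andrews and J. Clutterbuck, *Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue*, Anal. PDE 6 (2013), 1013–1024.
3. B. Andrews and L. Ni, *Eigenvalue comparison on Bakry–Emery manifolds*, Comm. Partial Differential Equations 37 (2012), 2081–2092.
4. A. Besse, *Einstein Manifolds*, Springer, 1987.
5. G. Carron, I. Mondello and D. Tewodrose, *Kato meets Bakry–Émery*, arXiv:2305.07428.
6. S. Gallot, *Isoperimetric inequalities based on integral norms of Ricci curvature*, Astérisque 157–158 (1988), 191–216.
7. X. Li and K. Wang, *Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian*, arXiv:1910.02295.
8. X. Li and K. Wang, *Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian II*, arXiv:1911.04596.
9. A. Naber and D. Valtorta, *Sharp estimates on the first eigenvalue of the $p$-Laplacian with negative Ricci lower bound*, Math. Z. 277 (2014), 867–891.
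10. L. Ni, *Estimates on the modulus of expansion for vector fields solving nonlinear equations*, J. Math. Pures Appl. 99 (2013), 1–16.
11. X. Ramos Olivé, S. Seto and M. Tuerkoen, *Sharp spectral gap estimates on manifolds under integral Ricci curvature bounds*, arXiv:2510.27083.
12. X. Ramos Olivé, S. Seto, G. Wei and Q. S. Zhang, *Zhong–Yang type eigenvalue estimate with integral curvature condition*, Math. Z. 296 (2020), 595–613.
13. C. Rose and P. Stollmann, *The Kato class on compact manifolds with integral bounds on the negative part of Ricci curvature*, arXiv:1601.07441.
14. S. Seto, *Sharp lower bound of the first eigenvalue of the $p$-Laplacian under integral Ricci curvature*, arXiv:2610.12852.
15. K.-T. Sturm, *Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes*, J. Funct. Anal. 275 (2018), 793–829.
16. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976), 697–718.
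17. P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
18. D. Valtorta, *Sharp estimate on the first eigenvalue of the $p$-Laplacian*, Nonlinear Anal. 75 (2012), 4974–4994.
19. Q. S. Zhang and M. Zhu, *Li–Yau gradient bound for collapsing manifolds under integral curvature condition*, arXiv:1607.05951.
20. J. Q. Zhong and H. C. Yang, *On the estimate of the first eigenvalue of a compact Riemannian manifold*, Sci. Sinica Ser. A 27 (1984), 1265–1273.
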